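\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmprime}{Theorem 1$'$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the $4/3$ bound for mobile versus point guards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gy\H{o}ri and Mezei proved that if a simple orthogonal polygon can be covered by $m_H$ horizontal mobile guards and also by $m_V$ vertical ones, then it can be covered by $\lfloor\frac43(m_V+m_H-1)\rfloor$ point guards, all with rectangular vision. We give a short, self-contained proof of this sharp bound. When the patrols are thickened and the holes between them are filled in, each connected group of $m$ patrols becomes a polygon with exactly $4(m-1)$ reflex vertices, and one guard for every three of these vertices is enough. Each group after the first costs one more guard.
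\end{abstract}

\section{Introduction}

An orthogonal art gallery with $n$ vertices can always be covered by $\lfloor n/4\rfloor$ point guards, by a theorem of Kahn, Klawe and Kleitman~\cite{KKK}, and by $\lfloor(3n+4)/16\rfloor$ mobile guards, by a theorem of Aggarwal~\cite{Ag}. O'Rourke~\cite{OR} drew attention to the $4:3$ ratio of these tight bounds. No such ratio holds in an individual gallery: a guard patrolling the spine of a comb does the work of one point guard per tooth. The ratio comes back, however, if vision is rectangular and the gallery is covered twice, once by horizontal and once by vertical patrols (the sliding cameras of Katz and Morgenstern~\cite{KM}). This is the main theorem of~\cite{GM} and of Mezei's thesis~\cite[Chapter~3]{thesis}.

\begin{theorem}[Gy\H{o}ri and Mezei]\label{thm:main}
Suppose that $m_V$, $m_H$ and $p$ are the least numbers of vertical mobile $r$-guards, horizontal mobile $r$-guards and point $r$-guards, respectively, that cover a rectilinear domain $D$. Then
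\[ p\le\left\lfloor\frac{4(m_V+m_H-1)}{3}\right\rfloor. \]
\end{theorem}

Gy\H{o}ri and Mezei also show that the bound is attained for every value of $m_V+m_H$, that it fails in galleries with holes, and that it gives a linear time $\frac83$-approximation of $p$. The exact value of $p$ can be found by the algorithms of Worman and Keil~\cite{WK} and Mezei~\cite{Me}; we use nothing from these two papers.

The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one. It has three cases, according to the connectivity of the intersection graph of the patrols. In the 2-connected case it refines the slices of the gallery, sorts the crossings into four types, introduces a dominance relation on them, and builds the guard system in five phases controlled by a weight function. Two of the phases had to be extended after publication; see the arXiv version of~\cite{GM}.

The proof below has no cases on connectivity, no phases and no weights. We thicken the patrols, fill in the holes, and draw a single graph on the reflex vertices of the result. Every cycle of this graph contains a \emph{loop}, that is, three nodes whose work can be done by one guard. Deleting disjoint loops therefore leaves a forest, and there it suffices to meet all paths of three nodes. The points which see no crossing of two patrols are handled by a short argument with an ordering of the slices.

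Several ideas come from~\cite{GM,thesis}: the pixelation graph and its chordality, comparing the numbers of convex and reflex vertices, choosing every third node of an auxiliary graph, placing a guard at the fourth corner of a rectangle, and allowing one extra guard for each further component. What is new is the thickened domain, the reduction to one forest (Lemma~\ref{lem:cycle}), and the ordering argument (Section~\ref{sec:far}). Everything that we use is proved here.

Section~\ref{sec:defs} fixes the terminology and recalls two standard facts on graphs. Section~\ref{sec:translate} reduces Theorem~\ref{thm:main} to a stronger statement, Theorem~1$'$, which is proved in Section~\ref{sec:proof}.

\section{Definitions and preliminaries}\label{sec:defs}

We keep the conventions of~\cite{thesis}. Polygons have \textbf{vertices} and \textbf{sides}, while graphs have \textbf{nodes} and \textbf{edges}. A \textbf{rectilinear domain} $D$ is the closed region bounded by a simple polygon with axis-parallel sides. Thus the inside of any simple closed polygon drawn in $D$ lies in the interior of $D$. Rectangles are axis-parallel, non-degenerate and, unless stated otherwise, closed.

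Two points \textbf{see} each other if some rectangle in $D$ contains both. A \textbf{point $r$-guard} is a point of $D$, and it covers the points that it sees. A horizontal or vertical \textbf{mobile $r$-guard} is a segment of that direction in $D$, called its \textbf{patrol}; it covers the points seen from some point of the patrol. As in~\cite{thesis}, the maximal segment of $D$ extending a patrol must avoid the vertices of $D$, and so must the two maximal axis-parallel segments through a point guard.

A bipartite graph is \textbf{chordal bipartite} if it has no chordless cycle of length at least~6. We write $h,h',\dots$ for the nodes of one class and $v,v',\dots$ for those of the other. The next lemma is the $\Gamma$-free ordering theorem of Hoffman, Kolen and Sakarovitch~\cite{HKS} and Lubiw~\cite{Lu}. We include the standard proof, adjusted so that the last edge can be prescribed.

\begin{lemma}\label{lem:order}
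Let $e_0$ be an edge of a chordal bipartite graph $G$. Each class of $G$ can be linearly ordered so that the ends of $e_0$ come last and every edge $hv$ has the following property:
\begin{equation}\tag{$\Gamma$}
\text{if } h'v,\,hv'\in E(G),\ h'\ge h \text{ and } v'\ge v, \text{ then } h'v'\in E(G).
\end{equation}
\end{lemma}
\begin{proof}
Number each class by $1,2,\dots$, with the ends of $e_0$ last, so as to maximize $\sum_{hv\in E(G)}2^{h+v}$. For nodes $u<u'$ of one class, let $\Delta(u,u')$ be the largest node adjacent to exactly one of them, if there is any. If $u'$ is not last, then $\Delta(u,u')$ is adjacent to $u'$, since otherwise swapping $u$ and $u'$ would increase the sum.

Suppose that $(\Gamma)$ fails. Then for $k=2$ there are $h_1<\dots<h_k$ and $v_1<\dots<v_k$ which induce the path $\cdots v_3h_2v_1h_1v_2h_3\cdots$ and satisfy
\[ v_{i+1}=\Delta(h_{i-1},h_i),\qquad h_{i+1}=\Delta(v_{i-1},v_i)\qquad(2\le i<k). \]
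We show that such sequences can always be extended, which is absurd. The nodes $h_k$ and $v_k$ are not adjacent, so one of them, say $h_k$, is not last. As $v_k$ is adjacent to $h_{k-1}$ but not to $h_k$, the node $v_{k+1}=\Delta(h_{k-1},h_k)$ is larger than $v_k$ and is adjacent to $h_k$ but not to $h_{k-1}$. The nodes $h_1,\dots,h_{k-1}$ have the same neighbors above $v_k$, so none of them is adjacent to $v_{k+1}$. Now $v_k$ is not last either, and we obtain $h_{k+1}$ symmetrically. Finally, $h_{k+1}v_{k+1}$ is not an edge, as it would close a chordless cycle of length $2k+2\ge6$.
\end{proof}

The second fact is equally well known; see~\cite{BKKS}.

\begin{lemma}\label{lem:forest}
A forest on $N$ nodes has a set of at most $N/3$ nodes that meets every path of three nodes.
\end{lemma}
\begin{proof}
Root each component. If there is a path of three nodes, take a lowest node $w$ whose subtree has at least three nodes. Every path of three nodes that meets this subtree contains $w$. Select $w$, delete its subtree, and use induction.
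\end{proof}

\section{From the gallery to a graph}\label{sec:translate}

A \textbf{horizontal slice} is a rectangle in $D$ whose left and right sides lie in $\partial D$. \textbf{Vertical slices} are defined symmetrically. Fix a finite non-empty family $A_H$ of internally disjoint horizontal slices, and such a family $A_V$ of vertical slices. From now on, all slices are taken from these families. The \textbf{pixelation graph} $G$ has classes $A_H$ and $A_V$, and $hv$ is an edge if $h$ and $v$ have a common interior point. The rectangle $h\cap v$ is the \textbf{pixel} of this edge.

The interior of a rectangle $R\subseteq D$ avoids $\partial D$, so
\begin{equation}\label{eq:across}
\text{a slice having a common interior point with $R$ reaches across $R$.}
\end{equation}
For a horizontal slice this means that its projection to the horizontal axis contains that of $R$, and symmetrically for a vertical one. In particular, adjacent slices reach across each other. Also, if a horizontal and a vertical slice both have common interior points with $R$, then they are adjacent.

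\begin{definition}
The edges $hv$ and $h'v'$ of $G$ \textbf{see} each other if $hv'$ and $h'v$ are edges too.
\end{definition}

\begin{claim}\label{cl:vision}
If two edges see each other, then some rectangle in $D$ contains both of their pixels. If two pixels have interior points that see each other, then their edges see each other.
\end{claim}
\begin{proof}
If $hv$ sees $h'v'$, each side of the bounding box of the two pixels lies in one of $h,h',v,v'$, so the box lies in $D$. Conversely, a rectangle in $D$ containing interior points of both pixels has common interior points with all four slices, and \eqref{eq:across} applies.
\end{proof}

Divide a horizontal slice into three congruent rectangles by two horizontal lines. The middle one is the \textbf{bar} of the slice. Bars of vertical slices are defined symmetrically. A slice is a neighborhood, relative to $D$, of each point of its bar. Hence parallel bars are disjoint, and perpendicular bars meet exactly when their slices are adjacent. In that case each bar sticks out on both sides of the other. Their intersection, called a \textbf{crossing}, lies in the interior of the pixel. A \textbf{hole} of a set of bars is a bounded component of the complement of their union.

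\begin{claim}\label{cl:holes}
Every hole of a set of bars is an open rectangle in $D$ whose sides lie on four of the bars. No corner of a bar lies on the boundary of a hole.
\end{claim}
\begin{proof}
The exterior of $D$ is connected and unbounded, so it avoids the holes. A corner of a bar lies on $\partial D$ and in no other bar, so it borders only on the unbounded component. Thus every vertex of a hole is a corner of a crossing, where the hole has angle $\pi/2$. A bounded polygonal region with only such angles is a rectangle. Each of its sides lies on a single bar, since parallel bars are disjoint.
\end{proof}

\begin{claim}\label{cl:chordal}
$G$ is chordal bipartite.
\end{claim}
\begin{proof}
Take the bars of a chordless cycle. The centers of their crossings, joined in cyclic order, form a simple polygon within the union of the bars. At a convex vertex of this polygon, the points just beyond the inner corner of the crossing are inside the polygon and in none of these bars. So there is a hole. Its four bars form a 4-cycle, which must be the whole cycle.
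\end{proof}

We can now state what we actually prove. It contains the graph-theoretic form of Theorem~\ref{thm:main} given in~\cite{thesis}, where $G$ is assumed to be connected and the bound is $\frac43(m-1)$.

\begin{thmprime}
Let $M$ be a set of $m$ nodes such that every node of $G$ has a neighbor in $M$, and let $t$ be the number of components of $G[M]$. Then there is a set $Z\subseteq E(G)$ such that every edge of $G$ sees a member of $Z$, and
\[ |Z|\le\tfrac43(m-t)+(t-1)\le\tfrac43(m-1). \]
\end{thmprime}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~1\/$'$]
Let $A_H$ and $A_V$ be the partitions of $D$ obtained by cutting horizontally, respectively vertically, from every reflex vertex. A vertical patrol lies in a slice $v\in A_V$ and avoids its vertical sides, so $v$ is a neighborhood of the patrol relative to $D$. If the guard covers an interior point of $h\in A_H$, the rectangle of sight has common interior points with both $h$ and $v$, so $hv\in E(G)$. The same holds with the directions exchanged. Hence the slices containing the patrols of two optimal systems form a set $M$ as in Theorem~1$'$, with $m\le m_V+m_H$. Put a point guard at the center of the pixel of each edge of $Z$. Since the pixels cover $D$, so do these guards, by Claim~\ref{cl:vision}.
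\end{proof}

\section{Proof of Theorem 1$'$}\label{sec:proof}

Call an edge of $G$ \textbf{near} if it sees some edge of $G[M]$, and \textbf{far} otherwise. Theorem~1$'$ follows by taking the union of the two sets provided below.

\begin{proposition}\label{prop:near}
There is a set of at most $\frac43(m-t)$ edges such that every near edge sees one of them.
\end{proposition}

\begin{proposition}\label{prop:far}
There is a set of at most $t-1$ edges such that every far edge sees one of them.
\end{proposition}

\subsection{The near edges}

In this subsection, bars, crossings and holes are those of $M$. Let $K\subseteq D$ be the union of the bars and the holes (Figure~\ref{fig:K}). By Claim~\ref{cl:holes}, $K$ is a disjoint union of $t$ rectilinear domains. Its convex vertices are the $4m$ corners of the bars, and its reflex vertices are the corners of crossings that lie on $\partial K$. A rectilinear domain has four more convex vertices than reflex ones, so
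\begin{equation}\label{eq:count}
K\text{ has exactly }4(m-t)\text{ reflex vertices.}
\end{equation}

\subsubsection{The auxiliary graph}

Removing the horizontal bars cuts the vertical bars into rectangles, whose closures we call \textbf{posts}. The left and right sides of a hole are full sides of posts. So what remains of $K$ falls into rectangles of the form
\[ \text{post, hole, post, \dots, hole, post,} \]
possibly consisting of a single post. We call their closures \textbf{rows}. The left and right sides of a row lie on $\partial K$. A side of a row that lies on a horizontal bar is a \textbf{horizontal link}; a row containing a hole has two of them. \textbf{Columns} and \textbf{vertical links} are defined symmetrically.

The ends of a link are reflex vertices of $K$, and its other points are interior to $K$. Parallel links are disjoint. Each reflex vertex $c$ is an end of exactly one horizontal and one vertical link, namely those which prolong the two sides of $K$ at $c$. For instance, if the quadrant outside $K$ at $c$ is the upper right one, then the horizontal link goes to the left and has its row above it, while the vertical link goes down and has its column on the right. Consequently,
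\begin{equation}\label{eq:turn}
\begin{gathered}
\text{at both ends of a link, the perpendicular link leaves}\\
\text{on the side opposite to the row or column of the first link.}
\end{gathered}
\end{equation}

If a row has two links, call its left side a \textbf{rung}. Let $X$ be the graph whose nodes are the reflex vertices of $K$ and whose edges are the links and the rungs. Apart from common ends, edges of $X$ meet only where two perpendicular links cross.

\begin{definition}
Let $b'b$, $bc$, $cd$, $dd'$ be consecutive links, alternating in direction. If $b'b$ and $dd'$ have a common point $f$ (possibly $f=b'=d'$), then $\{b,c,d\}$ is a \textbf{loop} with \textbf{tip} $f$. The rectangle $bcdf$ is the \textbf{box} of the loop.
\end{definition}

The box lies in $K$, because its boundary does. Only the four links in the definition have an end in the loop, so
\begin{equation}\label{eq:loop}
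\text{a link with an end in a loop contains the tip, or is one of the sides $bc,cd$ of the box.}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.62]
\fill[black!6] (2,2) rectangle (5,5);
\foreach \s in {1,5}{
  \fill[black!20] (0,\s) rectangle (7,\s+1);
  \fill[black!20] (\s,0) rectangle (\s+1,7);}
\draw[thick] (1,1)--(2,1)--(2,6)--(1,6)--(1,5)--(6,5)--(6,6)--(5,6)
  --(5,1)--(6,1)--(6,2)--(1,2)--cycle;
\draw[very thick,dotted] (1,2)--(1,5);
\foreach \x/\y in {1/1,2/1,2/6,1/6,1/5,6/5,6/6,5/6,5/1,6/1,6/2,1/2}
  {\fill (\x,\y) circle (3.5pt);}
\filldraw[fill=white] (5,5) circle (4.5pt);
\node[above left] at (5,6) {$b$};
\node[above right] at (6,6) {$c$};
\node[below right] at (6,5) {$d$};
\node[below left] at (5,5) {$f$};
\node[below left] at (5,1) {$b'$};
\node[below left] at (1,5) {$d'$};
\node at (3.5,3.5) {hole};
\end{tikzpicture}
\caption{The domain $K$ of four bars, with its twelve reflex vertices, its links (solid) and its one rung (dotted). The set $\{b,c,d\}$ is a loop with tip $f$.}\label{fig:K}
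\end{figure}

\begin{lemma}\label{lem:cycle}
Every cycle of $X$ passes through all three nodes of some loop.
\end{lemma}
\begin{proof}
Walk along the cycle from a node $s$, and stop on first reaching a point $z$ of the plane that has already been visited. Either $z=s$, or two links cross at $z$. The part of the walk from $z$ to $z$ is a simple closed polygon $C$ in $K$, so its inside lies in the interior of $K$.

All vertices of $C$ are convex. Indeed, if $C$ turns at a node, then one of its two edges there is a horizontal link, and both quadrants bordering this link lie in $K$. So the quadrant outside $K$ is part of the angle of size $3\pi/2$, which must therefore be the outer angle of $C$. If $z\ne s$ and $z$ were a reflex vertex of $C$, then the walk would first arrive at $z$ from the inside of $C$. As it does not meet $C$ earlier, $s$ would be inside $C$, although $s\in\partial K$.

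Hence $C$ bounds a rectangle $Q$, and at least three corners of $Q$ are nodes. Some horizontal side of $Q$, say the top one, joins two nodes, so it is a link $bc$. The row of $bc$ lies above it, since otherwise no edge of $X$ would go down from its right end (rungs are left sides). By \eqref{eq:turn}, the edges of the cycle going down from $b$ and $c$ are links $bb'$ and $cd$. Choose the names so that $cd$ is not longer than $bb'$.

One of the bottom corners of $Q$ is a node, and a link cannot pass through a node, so $d$ lies on $C$. The horizontal segment across $Q$ from $d$ runs inside $C$ or along its bottom side, so its relative interior contains no node. By \eqref{eq:turn}, the horizontal link $dd'$ starts along this segment, and therefore contains all of it. The other end of the segment lies on $bb'$. Thus $\{b,c,d\}$ is a loop.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:near}}

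Choose a maximal family of pairwise disjoint loops, say $k$ of them. By Lemma~\ref{lem:cycle}, deleting their $3k$ nodes from $X$ leaves a forest. Let $W$ be the set given by Lemma~\ref{lem:forest} for this forest. Then
\begin{equation}\label{eq:hit}
\text{every path of three nodes in $X$ meets $W$ or a chosen loop.}
\end{equation}
Let $P$ consist of $W$ and the tips of the chosen loops. By \eqref{eq:count},
\[ |P|\le k+\frac{4(m-t)-3k}{3}=\frac43(m-t). \]
Each point of $P$ lies on a horizontal and on a vertical link, hence in a crossing, and so in the interior of a pixel. We claim that the edges of these pixels are as required.

Let $hv$ be a near edge. Pick a point $x$ in the interior of its pixel, outside the middle thirds of $h$ and $v$. Then $x$ lies in no bar. By Claim~\ref{cl:vision}, it is enough to show that $x$ sees a point of $P$.

\medskip\noindent\textbf{Case 1: $x\in K$.}
Then $x$ lies in a hole, so it lies in a row $R$ with two links. These links and the rung form a path of $X$ through the corners of $R$. If $R$ contains a point of $P$, we are done. Otherwise, by \eqref{eq:hit} and \eqref{eq:loop}, a link of $R$ is a side of the box of a chosen loop. The union of $R$ and this box is a rectangle containing both $x$ and the tip.

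\medskip\noindent\textbf{Case 2: $x\notin K$.}
By Claim~\ref{cl:vision}, the points of crossings that see $x$ form a union of whole crossings, and there are such points because $hv$ is near. Let $c$ be one nearest to $x$. By \eqref{eq:across}, the two bars through $c$ reach across a rectangle containing $c$ and $x$. As $x$ is in neither bar, we may choose coordinates so that $c=(0,0)$ and $x=(\xi,\eta)$ with $\xi,\eta>0$. The rectangle $R=[0,\xi]\times[0,\eta]$ lies in $D$, and its left and bottom sides lie in the two bars.

A bar meeting the interior of $R$ would reach across $R$. It would then meet the left or bottom side of $R$ in a point of a crossing that sees $x$ and is nearer to $x$ than $c$ is. So the interior of $R$ avoids the bars and, like $x$, lies outside $K$. Therefore $c$ is a reflex vertex of $K$. Let its links be $bc$ and $cd$, where $b=(-\beta,0)$ and $d=(0,-\delta)$.

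The left side of $R$ lies in a single post, since a horizontal bar interrupting it would stick out into $R$. Hence the row of $bc$ has height at least $\eta$. Symmetrically, the column of $cd$ has width at least $\xi$. It follows that $D$ contains the rectangles
\[ R_1=[-\beta,\xi]\times[0,\eta]\qquad\text{and}\qquad R_2=[0,\xi]\times[-\delta,\eta]. \]
So $x$ sees every point of $bc$ and $cd$, and we are done if these links contain a point of $P$. Suppose they do not. By \eqref{eq:hit}, one of them has an end in a chosen loop. By \eqref{eq:loop}, that link has both ends in the loop, so $c$ is in the loop. By \eqref{eq:loop} again, both links are sides of its box, which is therefore $[-\beta,0]\times[-\delta,0]$. The union of the box, $R_1$ and $R_2$ is a rectangle containing both $x$ and the tip. \qed

\subsection{The far edges}\label{sec:far}

Fix an edge $e_0$ of $G[M]$, and order the classes of $G$ by Claim~\ref{cl:chordal} and Lemma~\ref{lem:order}. For a node $u$, let $u^*$ be its largest neighbor in $G$, and let $\mu(u)$ be its largest neighbor in $M$. An edge $ab$ of $G[M]$ is a \textbf{peak} if $\mu(a)=b$ and $\mu(b)=a$. In particular, $e_0$ is a peak.

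\begin{claim}\label{cl:peak}
Each component of $G[M]$ contains at most one peak.
\end{claim}
\begin{proof}
We show that an end $a$ of a peak $ab$ is the largest node of its class in its component. Let $a=u_1,u_2,\dots,u_\ell$ be a shortest path in $G[M]$ to another node of that class. We have $b\ge u_2$. If $u_3>u_1$, then $(\Gamma)$ at $u_1u_2$ makes $u_3$ a neighbor of $b$, contrary to $\mu(b)=a$. So $u_3<u_1$. Moreover, $u_{i+2}<u_i$ implies $u_{i+3}<u_{i+1}$, as otherwise $(\Gamma)$ at $u_{i+1}u_{i+2}$ gives the shortcut $u_iu_{i+3}$. Hence $u_1>u_3>\dots>u_\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:far}]
For each peak $ab\ne e_0$, take $a^*b^*$, which is an edge by $(\Gamma)$ at $ab$. By Claim~\ref{cl:peak}, we have taken at most $t-1$ edges.

Let $hv$ be a far edge. Then $\mu(h)$ and $\mu(v)$ are not adjacent, so $(\Gamma)$ at $hv$ shows that $\mu(h)<v$ or $\mu(v)<h$. By symmetry, assume that $a=\mu(h)<v$, and put $b=\mu(a)$. Since $hv$ does not see $ab$, the nodes $b$ and $v$ are not adjacent. Thus $(\Gamma)$ at $ha$ forces $b<h$. Now $(\Gamma)$ at $ab$ shows that
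\[ \text{every neighbor $u\ge a$ of $b$ is adjacent to $h$.} \]
Taking $u=\mu(b)$, we get $a\le\mu(b)\le\mu(h)=a$. So $ab$ is a peak, and $ab\ne e_0$ because $a<v$. Taking $u=b^*$, we get $hb^*\in E(G)$. Finally, $a^*\ge h$ and $v>a$, so $(\Gamma)$ at $ha$ gives $a^*v\in E(G)$. Hence $hv$ sees $a^*b^*$.
\end{proof}

This proves Theorem~1$'$, and with it Theorem~\ref{thm:main}.

\end{document}
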